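\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ov}{\overline}
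\newcommand{\sub}{\subset}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{section}

\title[Neighborhoods of boundary divisors via flatness]{Neighborhoods of boundary divisors in the moduli of stable curves via flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem, which presents the $\G_m$-torsor of $\OO(\De)$ over the $n$th neighborhood of a boundary
divisor $\De\sub\ov{\MM}_g$ as a quotient of a moduli stack of curves with formal parameters. We obtain the map to the torsor by dividing the equation of $\De$
by the gluing parameter $q$. Flatness then reduces the theorem to the case $q=0$, where it only concerns changes of formal parameters on a fixed curve.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\Z$ and fix $g\ge 2$. Let $\De$ be a component of the boundary of $\ov{\MM}_g$ and $\xi:\MM\to\De$ its clutching morphism. Thus, either
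$$\De=\De_{g_1,g_2},\quad \MM=\ov{\MM}_{g_1,1}\times\ov{\MM}_{g_2,1},\qquad\text{or}\qquad \De=\De_0,\quad \MM=\ov{\MM}_{g-1,2},$$
where $g_1+g_2=g$ and $g_i\ge 1$. In both cases we view an object of $\MM$ as a curve $C$, possibly disconnected, with marked points $p_1,p_2$.
We write $\theta$ for the canonical section of $\OO(\De)$, so that the $n$th neighborhood $\De^{(n)}$ is given by $\theta^{n+1}=0$.

Let $\MM^{(\infty)}$ classify objects of $\MM$ with formal parameters $x$ at $p_1$ and $y$ at $p_2$. For $n\ge 0$ put
$$\La_n=\Z[q]/(q^{n+1}),\qquad S_n=\Spec\La_n,\qquad \XX_n=\MM^{(\infty)}\times S_n.$$
Replacing the formal disks around $p_1$ and $p_2$ by the formal curve $xy=q$, Polishchuk \cite{P} extended $\xi$ to a morphism $\xi^{(n)}:\XX_n\to\ov{\MM}_g$.
He also introduced a group scheme $G_n$ over $S_n$ (denoted ${\mathcal G}_{\mathrm{glue},n}$ in \cite{P}), which consists of the substitutions
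$(x,y)\mapsto(ux,u^{-1}y)$ and acts on $\XX_n$. We construct all these objects below.

His theorem involves the following loci. Let $U\sub\De$ be any open substack whose curves have exactly one node of the type that defines $\De$; nodes of other types are allowed.
Put $\EE=\xi^{-1}(U)$. The map $\EE\to U$ is an isomorphism for $\De=\De_{g_1,g_2}$ with $g_1\ne g_2$. In the other cases it is the \'etale double covering that orders the branches of the node
(see Sec.\ \ref{classical-sec}). Let $U^{(n)}\sub\De^{(n)}$ be the open substack with the same points as $U$, and let $\EE^{(n)}\to U^{(n)}$ be the unique \'etale covering extending $\EE\to U$.
Finally, let $\XX_n^\circ\sub\XX_n$ be the preimage of $\EE$, and let
$$\TT_n\to\EE^{(n)}$$
be the $\G_m$-torsor of nowhere vanishing sections of the pull-back of $\OO(\De)$.

\begin{theorem}[{\cite[Thm.\ 1.1]{P}}]\label{main-thm}
(i) The morphism $\xi^{(n)}$ descends to a morphism $[\XX_n/G_n]\to\De^{(n)}$.

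\noindent
(ii) There is a canonical isomorphism over $U^{(n)}$,
$$[\XX_n^\circ/G_n]\simeq\TT_n.$$
Under it, the rescaling $(x,y,q)\mapsto(\la x,y,\la q)$ multiplies a section of $\OO(\De)$ by $\la^{-1}$.
\end{theorem}

The formulation in \cite{P} is obtained by taking for $\EE$ the locus of pairs of irreducible curves if $\De=\De_{g_1,g_2}$, and the locus of smooth curves if $\De=\De_0$
(see also Remark \ref{comparison-rem}).

The proof in \cite{P}, which is the only earlier one known to us, has three main steps. It inverts the gluing construction, recovering $C$ from the glued curve and coordinates at its node \cite[Prop.\ 3.4]{P}.
It classifies isomorphisms between deformations of the formal node \cite[Prop.\ 2.6]{P}. Finally, it trivializes $\OO(\De)$ by computing a determinant of cohomology, and checks
that the result is invariant \cite[Prop.\ 3.5, Lemma 4.6]{P}.

We need none of these steps. Instead, we use twice the fact that $\XX_n$ is flat over $S_n$. First, $\theta$ vanishes modulo $q$ on $\XX_{n+1}$, so $\tau=\theta/q$ is well defined on $\XX_n$,
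and it is invariant because $\theta$ and $q$ are. This gives a morphism $\XX_n^\circ\to\TT_n$. Second, to see that this morphism is a $G_n$-torsor it is enough to look at it modulo $q$,
where the group moves only the formal parameters. The one computation at the node that remains is over the dual numbers (Lemma \ref{no-section-lem}).

The definitions of $\xi^{(n)}$, of $G_n$ and of its action are those of \cite{P}, as is the observation that the action preserves the glued curve. We prove everything we use about them.
The smoothing $xy=q$ is familiar from the sewing of conformal blocks \cite{TUY}, and we build it by changing the structure sheaf on a fixed space, as in \cite{Lo}, \cite{Da};
for a version for supercurves see \cite{FKP}. Regluing by automorphisms of the punctured disk is the Virasoro uniformization of \cite{Kon}, \cite[Sec.\ 17.3]{FBZ}.
The only results we quote are the basic theorems of Deligne--Mumford and Knudsen recalled in Sec.\ \ref{classical-sec}, and general facts on nilpotent thickenings.

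Sec.\ \ref{algebra-sec} contains the algebra we need. In Sec.\ \ref{gluing-sec} we construct the glued curve, the action and the section $\tau$. Theorem \ref{main-thm} is proved in Sec.\ \ref{proof-sec}.

\section{The deformed node and reduction modulo $q$}\label{algebra-sec}

Throughout, $R$ denotes a commutative $\La_n$-algebra.

\subsection{The group of coordinate changes}

This subsection corresponds to \cite[Def.\ 2.2, Lemma 2.3]{P}. Put
$$K=R(\!(x)\!)\times R(\!(y)\!),\qquad D_N=x^NR[\![x]\!]\times y^NR[\![y]\!],\qquad D=D_0,\qquad A=R[\![x,y]\!]/(xy-q).$$
Since $(xy)^{n+1}=0$ in $A$, every element of $A$ has the form $c+a(x)+b(y)$, where $c\in R$ and the series $a=\sum a_ix^i$, $b=\sum b_iy^i$ have no constant term.
The homomorphism $A\to K$ given by $x\mapsto(x,q/y)$, $y\mapsto(q/x,y)$ sends this element to
$$\bigl(c+a(x)+b(q/x),\ c+a(q/y)+b(y)\bigr),$$
which is congruent to $(c+a(x),b(y))$ modulo $x^{-1}R[x^{-1}]\times R[y^{-1}]$. Hence $c,a,b$ are unique, $A$ is a subring of $K$ containing $D_{n+1}$, and
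\begin{equation}\label{quotients-eq}
K/A\simeq x^{-1}R[x^{-1}]\times R[y^{-1}],\qquad K/D\simeq x^{-1}R[x^{-1}]\times y^{-1}R[y^{-1}].
\end{equation}
In particular, $K/A$ and $K/D$ are free $R$-modules whose formation commutes with base change.
The projection $A\to R(\!(x)\!)$ has image containing $R[\![x]\!]$ and kernel killed by $x^{n+1}$. So $A[x^{-1}]=R(\!(x)\!)$, and similarly $A[y^{-1}]=R(\!(y)\!)$.

An element $u=c+a(x)+b(y)$ of $A$ is a unit if and only if $c\in R^*$. In this case the substitution $(x,y)\mapsto(ux,u^{-1}y)$ of $R[\![x,y]\!]$ has invertible linear part and fixes $xy-q$.
It therefore induces an automorphism $\al_u$ of $A$. This automorphism extends to $K=A[x^{-1}]\times A[y^{-1}]$, and it determines $u=(\al_u(x)/x,\,y/\al_u(y))\in K$.
We have $\al_u\al_v=\al_{u\al_u(v)}$, so these automorphisms form a group.

\begin{definition}
The {\it gluing group} is $G_n(R)=\{\al_u\ |\ u\in A^*\}$. It is represented by the flat $S_n$-scheme
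\begin{equation}\label{group-eq}
G_n=\Spec\La_n[c^{\pm1},a_1,b_1,a_2,b_2,\ldots],
\end{equation}
and the restriction of $G_{n+1}$ to $S_n$ is $G_n$.
\end{definition}

Let $H$ be the group scheme over $\Z$ of pairs of invertible substitutions $x\mapsto c_1x+O(x^2)$, $y\mapsto c_2y+O(y^2)$, and let $\chi:H\to\G_m$ be the character $c_1c_2$.
For $q=0$, the element $\al_u$ acts on $K$ by $x\mapsto x(c+a(x))$, $y\mapsto y(c+b(y))^{-1}$. Therefore,
\begin{equation}\label{G0-eq}
G_0=\ker\chi,\qquad H=\G_m\ltimes G_0,
\end{equation}
where $\la\in\G_m$ is the substitution $(x,y)\mapsto(\la x,y)$.

\subsection{Flat thickenings}

The first lemma is standard (cf.\ \cite[Lemma 3.3]{Sch}).

\begin{lemma}\label{flat-lem}
Let $f:P\to Q$ be a map of $R$-modules, or of sheaves of $R$-modules, with $Q$ flat, and let $\ov f$ be its reduction modulo $q$.

\noindent
(i) If $\ov f$ is surjective, then $f$ is surjective and $\ker f/q\ker f=\ker\ov f$. If in addition $P$ is flat, so is $\ker f$.

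\noindent
(ii) If $\ov f$ is bijective, so is $f$.
\end{lemma}

\begin{proof}
Since $q$ is nilpotent, a module $N$ with $N=qN$ is zero. Applied to the cokernel, this shows that $f$ is surjective. The rest of (i) follows from the vanishing of $\operatorname{Tor}_{>0}^R(Q,-)$.
For (ii), apply the same remark to $\ker f$.
\end{proof}

Besides the invariance of the \'etale site under nilpotent thickenings, we use two general facts (see \cite{St}).
\begin{itemize}
\item[(T1)] If $Y$ is a scheme and $\BB\to\OO_Y$ is a surjection of sheaves of rings with quasi-coherent kernel of square zero, then $(|Y|,\BB)$ is a scheme.
\item[(T2)] An algebraic stack which is a nilpotent thickening of an affine scheme is an affine scheme.
\end{itemize}

\begin{lemma}\label{scheme-lem}
Let $Y$ be a proper scheme of finite presentation over $R/q$, and let $\BB$ be a sheaf of flat $R$-algebras on $|Y|$ with $\BB/q\BB=\OO_Y$.
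Then $(|Y|,\BB)$ is a flat proper scheme of finite presentation over $R$.
\end{lemma}

\begin{proof}
By flatness, $q^i\BB/q^{i+1}\BB=(q^iR/q^{i+1}R)\otimes_{R/q}\OO_Y$ is quasi-coherent. So $(|Y|,\BB)$ is a scheme, by (T1) and induction.
On an affine open $\Spec B$, lift a finite set of generators of $B/qB$. By Lemma \ref{flat-lem}(i) the lifts generate $B$, and the ideal of relations is finitely generated modulo $q$,
hence finitely generated. Being separated and universally closed is insensitive to nilpotents.
\end{proof}

\section{Gluing and regluing}\label{gluing-sec}

\subsection{Ordinary clutching}\label{classical-sec}

We use the following classical results.
\begin{itemize}
\item[(C1)] The Deligne--Mumford stack $\ov{\MM}_{g,m}$ is smooth over $\Z$ of relative dimension $3g-3+m$. Its boundary is a relative normal crossing divisor,
whose branches at a given curve correspond to the nodes of that curve (\cite[\S1, Thm.\ 5.2]{DM}, \cite[Thm.\ 2.7]{Kn}).
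\item[(C2)] For an object $(C,p_1,p_2)$ of $\MM$, identifying $p_1$ with $p_2$ gives a stable curve $Y$ and a finite map $\nu:C\to Y$, with
$\OO_Y=\{f\in\nu_*\OO_C\ |\ p_1^*f=p_2^*f\}$. This commutes with base change, and the resulting morphism $\xi:\MM\to\ov{\MM}_g$ is finite and unramified \cite[Thm.\ 3.4, Cor.\ 3.9]{Kn}.
\end{itemize}
Since $\MM$ is reduced, $\xi$ factors through the Cartier divisor $\De$. By (C1), both $U$ and $\EE$ are smooth over $\Z$ of relative dimension $3g-4$. So the finite unramified map $\EE\to U$ is \'etale.
Its geometric fiber is the set of labelings of the two branches of the distinguished node by $p_1,p_2$, compatible with the genera in the separating case. This is the description of $\EE$ given in the introduction.

Formal parameters exist Zariski locally on the base, and $H$ permutes them simply transitively. So $\XX_0=\MM^{(\infty)}$ is an $H$-torsor over $\MM$. In particular,
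$\XX_n$ is a Deligne--Mumford stack (of infinite type), and it is flat over $S_n$.

\subsection{The glued curve and the action}

Let $z=(C,p_1,p_2,x,y)$ be an object of $\XX_n$ over $R$, and let $\nu:C\to Y$ be as in (C2). Put $p=p_1+p_2$, and let $\FF=\varinjlim_N\OO_C(Np)$ be the direct image of $\OO_{C\setminus p}$.
This sheaf is flat over $R$, and its formation commutes with base change.

Letting $R$ vary over affine opens, we view $R(\!(x)\!)$ and $R(\!(y)\!)$ as sheaves on $\Spec R$, and we push them forward to $|C|$ along $p_1$ and $p_2$, respectively.
Then $K$, $D$, $D_N$ give sheaves $\KK$, $\DD$, $\DD_N$ on $|C|$, and $A$ gives a subsheaf $\cA\sub\nu_*\KK$ on $|Y|$. Laurent expansion in $x$ and $y$ is a homomorphism
$$\kappa:\FF\to\KK,$$
which identifies $\FF/\OO_C(-Np)$ with $\KK/\DD_N$. We also write $\kappa$ for $\nu_*\kappa$.
The pair $(\FF,\kappa)$ determines $z$. Indeed, $\OO_C=\kappa^{-1}(\DD)$, and the map $\OO_C\to\DD$ gives the marked points and the parameters.

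\begin{prop}\label{gluing-prop}
(i) The ringed space $\CC(z)=(|Y|,\kappa^{-1}(\cA))$ is a stable curve of genus $g$ over $R$, equal to $Y$ modulo $q$.

\noindent
(ii) For $\al\in G_n(R)$, the pair $(\FF,\al^{-1}\kappa)$ comes from an object $z\al$ of $\XX_n$ over $R$. Modulo $q$, it is obtained from $z$ by the change of formal parameters $\al\in G_0\sub H$.

\noindent
Both constructions commute with base change.
\end{prop}

\begin{proof}
Put $\kappa'=\al^{-1}\kappa$ and consider the maps
$$\kappa:\nu_*\FF\to\nu_*\KK/\cA,\qquad \kappa':\FF\to\KK/\DD.$$
By \eqref{quotients-eq}, these are maps of flat sheaves of $R$-modules, and their reductions modulo $q$ are the corresponding maps over $R/q$.
For $q=0$ we have $A=\{(f_1,f_2)\in D\ |\ f_1(0)=f_2(0)\}$ and $\al(D)=D$. In this case both maps are surjective, because $\FF\to\KK/\DD_1$ is surjective and $\nu$ is finite,
and their kernels are $\OO_Y$ and $\OO_C$. By Lemmas \ref{flat-lem}(i) and \ref{scheme-lem}, the kernels for arbitrary $q$ define flat proper schemes of finite presentation, $\CC(z)$ and $C'$, equal to $Y$ and $C$ modulo $q$.
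Stability is a condition on geometric fibers, so (i) follows.

The constant terms of $\kappa':\OO_{C'}\to\DD$ define sections $p_1',p_2'$ of $C'$, equal to $p_1,p_2$ modulo $q$. Thus $(C',p_1',p_2')$ is an object of $\MM$. Put $p'=p_1'+p_2'$.
The maps $\OO_{C'}/\OO_{C'}(-Np')\to\DD/\DD_N$ induced by $\kappa'$ are bijective by Lemma \ref{flat-lem}(ii). So there are formal parameters at $p_1',p_2'$ in which regular functions are expanded by $\kappa'$.
Since $C'\setminus p'=C\setminus p$, the sheaf $\FF$ is the same for $C'$ as for $C$. It is obtained locally from $\OO_{C'}$ by inverting an equation of $p'$, so $\kappa'$ is the expansion map on all of $\FF$. This proves (ii).

Given $R\to R'$, pull-back of sections of $\FF$ commutes with expansions. It therefore maps each of the two curves constructed over $R'$ to the base change of the one constructed over $R$.
These maps are isomorphisms modulo $q$, hence isomorphisms by Lemma \ref{flat-lem}(ii).
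\end{proof}

We define $\xi^{(n)}(z)=\CC(z)$. On affine neighborhoods of the marked points, $\kappa^{-1}(\cA)$ and $\kappa^{-1}(\al\DD)$ are the fibered products of rings used in \cite[Sec.\ 3.1, 4.1]{P},
so we have the same morphism and the same action as there.

For $\la\in R^*$, let $z\la$ be the object obtained from $z$ by replacing $(x,y,q)$ with $(\la x,y,\la q)$. Then
\begin{equation}\label{invariance-eq}
(z\al)\beta=z(\al\beta),\qquad \CC(z\al)=\CC(z),\qquad \CC(z\la)=\CC(z)
\end{equation}
for $\al,\beta\in G_n(R)$. The first equality is clear from the definition, and the second holds because $\al(A)=A$. For the third, note that the rescaling multiplies the topological generator $(x,q/y)$ of $A\sub K$ by $\la$
and fixes the other generator $(q/x,y)$. All three are equalities of subsheaves of $\FF$ or $\nu_*\FF$, functorial in $z$, so the cocycle conditions hold automatically.
Hence $G_n$ acts on $\XX_n$, preserving $\XX_n^\circ$, and $\xi^{(n)}$ is invariant.

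The next lemma expresses the classical fact that $xy=q$ smooths the node to first order.

\begin{lemma}\label{no-section-lem}
Let $R=k[q]/(q^2)$, where $k$ is a field, and let $z$ be an object of $\XX_1$ over $R$. Then $\CC(z)\to\Spec R$ has no section through the node $e=\nu(p)$.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $\OO_{\CC(z),e}\sub(\nu_*\FF)_e$, and put $I_N=(\nu_*\OO_C(-Np))_e=\kappa^{-1}(D_N)$.
Since $D_2$ consists of non-units of $A$, we have $I_2\sub\fm$. So $I_4=I_2^2\sub\fm^2$. Choose $f_1,f_2\in(\nu_*\FF)_e$ with
$$\kappa(f_1)\equiv(x,q/y),\qquad\kappa(f_2)\equiv(q/x,y)\mod D_5.$$
Then $f_1,f_2\in\fm$ and $f_1f_2-q\in I_4$, whence $q\in\fm^2$. A section through $e$ would give a local homomorphism of $R$-algebras $\OO_{\CC(z),e}\to R$. It would kill $\fm^2$ but not $q$, which is impossible.
\end{proof}

\subsection{Dividing the equation of the boundary by $q$}

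Let $\LL$ be the pull-back of $\OO(\De)$ under $\xi^{(n)}$. We keep the notation $\theta$ for its canonical section.

\begin{prop}\label{tau-prop}
There is a unique system of sections $\tau\in H^0(\XX_n,\LL)$, $n\ge0$, compatible with restriction, such that $\theta=q\tau$. It satisfies
\begin{equation}\label{tau-eq}
\tau(z\al)=\tau(z),\qquad\tau(z\la)=\la^{-1}\tau(z)\qquad(\al\in G_n,\ \la\in\G_m),
\end{equation}
and $\tau$ vanishes nowhere on $\XX_n^\circ$.
\end{prop}

\begin{proof}
If $L$ is a line bundle on a stack $Z$ flat over $S_{n+1}$, then multiplication by $q$ is an isomorphism $L/q^{n+1}L\to qL$.
So a section of $L$ that vanishes modulo $q$ has a unique quotient by $q$, defined on $Z\times_{S_{n+1}}S_n$.

Modulo $q$, the morphism $\xi^{(n+1)}$ is the ordinary clutching, which factors through $\De$. So we can take $Z=\XX_{n+1}$ and define $\tau=\theta/q$ on $\XX_n$. Uniqueness of the quotient gives both the
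compatibility and the uniqueness of this system. Next, take $Z=\XX_{n+1}\times_{S_{n+1}}G_{n+1}$. By \eqref{invariance-eq}, both $\tau(z\al)$ and $\tau(z)$ are the quotient of $\theta$ by $q$, so they are equal.
For $Z=\XX_{n+1}\times\G_m$, the same applies to $\la\tau(z\la)$ and $\tau(z)$.

Suppose $\tau$ vanishes at a point $z_0\in\XX_0^\circ(k)$, where $k$ is a field. Let $z=z_0\times S_1$ be the corresponding object of $\XX_1$ over $R=k[q]/(q^2)$.
Then $\theta(z)=q\tau(z)=0$, so $\CC(z)$ is an $R$-point of $U$. Since $\EE\to U$ is \'etale, this point lifts to an $R$-point of $\EE$ extending the pointed curve of $z_0$.
Thus $\CC(z)$ is obtained by ordinary clutching over $R$, and the image of the marked points is a section through $e$. This contradicts Lemma \ref{no-section-lem}.
\end{proof}

\section{The quotient by the gluing group}\label{proof-sec}

\begin{proof}[Proof of Theorem \ref{main-thm}]
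On $\XX_n$ we have $\theta^{n+1}=q^{n+1}\tau^{n+1}=0$. So the invariant morphism $\xi^{(n)}$ factors through $\De^{(n)}$, which proves (i). We prove (ii) in three steps.

\medskip
\noindent
{\bf Step 1: the morphism.}
Since $\EE^{(n)}\to U^{(n)}$ is finite \'etale, the morphism $\XX_n^\circ\to U^{(n)}$ has a unique lifting to $\EE^{(n)}$ that extends the forgetful map $\XX_0^\circ\to\EE$.
The forgetful map is $H$-invariant, so by uniqueness the lifting is invariant under $G_n$ and under rescalings. Together with $\tau$, it gives a $G_n$-invariant morphism
$$\phi:\XX_n^\circ\to\TT_n,$$
which behaves as claimed under rescalings, by \eqref{tau-eq}.

The ratio of $\theta$ to the tautological section of $\OO(\De)$ is a function on $\TT_n$. Its $(n+1)$st power is zero, its zero locus is $\TT_0$, and its pull-back under $\phi$ is $q$.
We denote it by $q$ as well, so that $\phi$ is a morphism over $S_n$.

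The stack $\TT_n$ is covered by \'etale maps $V=\Spec R\to\TT_n$ such that the pointed curve over $V_0=\Spec R/q$, given by $V_0\to\TT_0\to\EE$, admits formal parameters.
Fix such a $V$ and put
$$P=\XX_n^\circ\times_{\TT_n}V,\qquad G_V=G_n\times_{S_n}V.$$
It is enough to show that $P\to V$ is a trivial $G_V$-torsor, since then $[\XX_n^\circ/G_n]\times_{\TT_n}V=[P/G_V]=V$.

\medskip
\noindent
{\bf Step 2: the case $q=0$.}
The map $V_0\to\TT_0$ consists of a pointed curve and a trivialization $\sigma$ of the pull-back of $\OO(\De)$. The reduction $P_0$ of $P$ modulo $q$ classifies the choices $z$ of formal parameters on this curve
with $\tau(z)=\sigma$. Choose any parameters $z$ over $V_0$, and rescale $x$ so that $\tau(z)=\sigma$. After any base change, every choice of parameters is $zh$ for a unique $h\in H$, and by \eqref{G0-eq} and \eqref{tau-eq},
$$\tau(zh)=\chi(h)^{-1}\sigma.$$
Hence $P_0\to V_0$ is a trivial torsor under $\ker\chi=G_0$.

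\medskip
\noindent
{\bf Step 3: lifting.}
By Step 2 and (T2), $P=\Spec B$ is affine. Since $P$ is \'etale over $\XX_n$, the ring $B$ is flat over $\La_n$. By Step 2 and \eqref{group-eq}, we have
$B/qB\simeq(R/q)[c^{\pm1},a_i,b_i]$. Lift the variables to $B$; any lift of $c$ is a unit. The resulting homomorphism of $R$-algebras
$$\OO(G_V)=R[c^{\pm1},a_i,b_i]\to B$$
is bijective by Lemma \ref{flat-lem}(ii), applied over $\La_n$. Therefore $P\to V$ has a section $s$, and $\OO(G_V)$ is flat over $\La_n$.
The orbit map $G_V\to P$, $\al\mapsto s\al$, is an isomorphism modulo $q$ by Step 2. Applying Lemma \ref{flat-lem}(ii) to the corresponding map $B\to\OO(G_V)$, we conclude that it is an isomorphism.
\end{proof}

\begin{remark}\label{comparison-rem}
(i) In \cite[Sec.\ 3.3]{P} the symbol $\OO(\De)$ is introduced for the total boundary, while in the proof of the theorem its section is used as the equation of one component, as it is here.
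The two readings agree on curves with a single node. If further nodes are allowed, the component must be meant. For example, let $g_1=1$ and fix a smooth complex curve as the second factor.
The pull-backs to $\ov{\MM}_{1,1}$ of the bundle of $\De_{1,g-1}$ and of the bundle of the total boundary then have degrees $-1/24$ and $-1/24+1/2$.

\noindent
(ii) On the locus of curves with a single node, the determinantal trivialization of \cite[Prop.\ 3.5]{P} is compatible with base change and satisfies $\theta=q\tau$.
The uniqueness argument of Proposition \ref{tau-prop} applies on this open locus, so that trivialization is our $\tau$. Thus our isomorphism extends the one defined there by the determinant.
\end{remark}

\end{document}
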